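\documentstyle[prb,aps]{revtex}
\begin{document}
\draft
\title{The Schwoebel barrier of a kinked step: sharp bounds and an application to Si(111)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stillinger-Weber calculations give a Schwoebel barrier of 0.61 eV on the straight
$[\overline{2}11]$ step of Si(111), and barriers of 0.15 and 0.50 eV at two kinds of kink.
Step flow depends on the effective barrier of the whole step, which is usually estimated
by averaging the local descent rates. We obtain this barrier in a lattice diffusion model
without assuming that the kinks are weak sinks. We prove a lower bound for every
arrangement of kinks and show that equal spacing attains it. For independent descent
rates we prove that the coherent potential approximation is a rigorous lower bound on
the barrier. It is asymptotically exact for dilute kinks, uniformly in their strength.
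Randomness adds to the kink resistance a term $\ln\ln(1/\rho)$ in the kink density
$\rho$, which we find together with the additive constant. At $k_BT=0.1$ eV, a Si(111)
step with 10\% of the 0.15 eV kinks has a barrier of at least 0.38 eV, and of
0.40--0.41 eV if the kinks are random.
\end{abstract}

\section{Introduction}

An adatom descending a step meets an extra activation energy, the Schwoebel
barrier,\cite{ES} which affects the stability of both vicinal and singular growing
surfaces.\cite{Vill} For $1\times1$ Si(111), Kodiyalam, Khor and Das Sarma found
$0.61\pm0.07$ eV on the straight $[\overline{2}11]$ step, against an upper limit of
0.05 eV that they inferred from electromigration data.\cite{K1} They then asked whether
the barrier stays large when the step has kinks.\cite{K2} They obtained
$0.15\pm0.07$ eV at a kink of type A and $0.50\pm0.07$ eV at a kink of type B, and
suggested that multi-atom processes could give lower values. These are barriers of single
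sites. The barrier of the step also depends on how many kinks there are, where they lie,
and how fast diffusion supplies them.

The closest analytical result known to us is the rate average of Politi and
Castellano,\cite{PC}
\begin{equation}
e^{-E_{\rm eff}/k_BT}=\rho\,e^{-E_k/k_BT}+(1-\rho)\,e^{-E_0/k_BT},
\label{avg}
\end{equation}
where $\rho$ is the kink density and $E_k$, $E_0$ are the kink and straight step barriers.
They restrict it to kinks whose Schwoebel length exceeds the terrace size, and show
numerically that it fails for barrier-free kinks. Evans and co-workers\cite{Evans}
extracted kinetic coefficients from discrete diffusion equations with periodically placed
kinks, mainly numerically. A logarithmic diffusion resistance is well known for periodic
absorbing stripes in the continuum,\cite{GS} and variational bounds are standard for
random traps.\cite{RT}

Here we treat a wide terrace with kinks of any strength. Theorem 1 bounds $E_{\rm eff}$
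for all arrangements of kinks, and Eq.~(\ref{avg}) is the weakest of its lower bounds.
The proof adapts the idea of Dubinin's dissymmetrization\cite{Dub} to partially absorbing
lattice sites in arbitrary stationary arrangements. Theorem 2 shows that the coherent
potential approximation\cite{CPA} (CPA) can err in only one direction, and Theorem 3
bounds its error. We know of no earlier proof of these statements. The atomic barriers of
Refs.~\onlinecite{K1,K2} enter as inputs and are not recomputed.

\section{Lattice Diffusion Method}

Non-interacting adatoms hop at unit rate between neighboring sites of a triangular
lattice, which represents the adatom minima of the upper terrace. The rows
$y=0,1,2,\dots$ are parallel to the step. At site $x\in{\bf Z}$ of the edge row $y=0$,
the two hops across the edge have total rate $V_x=2e^{-E_x/k_BT}$, where $E_x$ is the
local Schwoebel barrier. The foot of the step is held at equilibrium. As in
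Refs.~\onlinecite{PC,Evans}, a kink is represented by a fixed special site on a straight
row. The sequence $V_x$ is stationary, ergodic and bounded, with $V_x\ge a>0$, where $a$
is the straight step rate. Periodic arrangements are included by giving them a uniformly
random shift. Brackets denote the ensemble average at one site.

We first eliminate the terrace. A stationary mode $e^{ikx}z^y$ with $|z|\le1$ obeys
$3-\cos k=(z+z^{-1})\cos(k/2)$. It removes adatoms from the edge row at the rate
$\Lambda(k)=4-2\cos k-2z\cos(k/2)$. With $\lambda=2-2\cos k$ this is
$\Lambda=\psi(\lambda)$, where
\begin{equation}
\psi(\lambda)=\frac{\lambda+\sqrt{\lambda(\lambda+12)}}{2}
=\lambda+\int_0^{12}\frac{\lambda}{\lambda+t}\,\mu(dt),\qquad
\mu(dt)=\frac{1}{2\pi}\sqrt{\frac{12-t}{t}}\,dt .
\label{psi}
\end{equation}
On $|k|\le\pi$ we have $\max(\lambda,|k|)\le\Lambda\le6$, and
$\Lambda=\sqrt3|k|+O(k^2)$. We write $\Delta$ and $\Lambda$ also for the convolution
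operators with symbols $\lambda$ and $\Lambda(k)$.

Since $\Delta/(\Delta+t)=1-t(\Delta+t)^{-1}$, the matrix $\Lambda$ has nonpositive
off-diagonal entries and zero row sums. The Neumann series then shows that
{\it every entry of $(\Lambda+V)^{-1}$ is nonnegative and is a nonincreasing function
of each $V_x$}.

Now let a unit current per edge site arrive from far away. The excess adatom density is
$y/2$ plus the bounded harmonic extension of its edge values $u_x$, and these satisfy
$(\Lambda+V)u=1$. The kinetic coefficient $K$ is the ratio of the current to the mean
excess density at the edge. A uniform step has $K=V$, so we define
\begin{equation}
K=\frac1{\langle u\rangle},\qquad E_{\rm eff}=k_BT\ln\frac2K .
\end{equation}
In this notation Eq.~(\ref{avg}) reads $K=\langle V\rangle$.

We use two variational principles of the standard kind.\cite{RT} The Cauchy-Schwarz
inequality for the form $\Lambda+V$ gives
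\begin{equation}
K=\min_{\langle f\rangle=1}\left[\langle f\Lambda f\rangle+\langle Vf^2\rangle\right],
\label{dir}
\end{equation}
where $f$ runs over stationary square-integrable fields, which may depend on additional
random variables. In particular $K$ increases with $V$.

For the second principle, suppose $V\ge V_1+V_2$ with $V_1\ge0$ and $V_2\ge a$. Let $q$
be a stationary field of mean one that vanishes where $V_1=0$, and let $(V_1,q)$ be
independent of $V_2$. Let $K_2$ be the kinetic coefficient for $V_2$ alone. Put
$\overline G(x)=\langle(\Lambda+V_2)^{-1}_{0x}\rangle\ge0$, with Fourier transform
$\Gamma(k)$. Then
\begin{equation}
\frac1{K-a}\le Z\equiv\left\langle\frac{q^2}{V_1}\right\rangle
+\sum_x\overline G(x)\,{\rm Cov}(q_0,q_x),\qquad
0\le\Gamma(k)\le\min\left(\frac1{K_2},\frac1{\Lambda(k)+a}\right).
\label{dual}
\end{equation}
To see this, take the minimizer $f$ of Eq.~(\ref{dir}) and any real $b$, and write
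$1=b\langle qf\rangle+\langle(1-bq)f\rangle$. The Cauchy-Schwarz inequality and
independence give
\[
\frac1K\le b^2\left\langle\frac{q^2}{V_1}\right\rangle
+\left\langle(1-bq)(\Lambda+V_2)^{-1}(1-bq)\right\rangle
=b^2Z+\frac{(1-b)^2}{K_2}.
\]
Use $K_2\ge a$ and minimize over $b$. The bounds on $\Gamma$ follow from
$\sum_x\overline G(x)=1/K_2$ and the operator inequality
$0\le(\Lambda+V_2)^{-1}\le(\Lambda+a)^{-1}$.

Finally, let $G_m(x)=(\Lambda+m)^{-1}_{0x}$ and
$g(m)=G_m(0)=\pi^{-1}\int_0^\pi dk/(\Lambda+m)$. Equation (\ref{psi}) gives
$\lambda=\Lambda^2/(\Lambda+3)$. The substitution $\Lambda=2+4\cos\vartheta$, with
$0\le\vartheta\le2\pi/3$, then gives $|dk|=[1+3/(\Lambda+3)]\,|d\vartheta|$, and the
integral is elementary. For $0<m<2$,
\begin{equation}
g(m)=\frac1{3-m}\left[\frac{6-m}{\pi\sqrt{(6+m)(2-m)}}
\ln\frac{(\sqrt{6+m}+\sqrt{6-3m})^2}{4m}-\frac13\right].
\label{g}
\end{equation}
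Hence $g(m)=\beta\ln(6/m)-\frac19+o(1)$ as $m\to0$, where $\beta=1/(\pi\sqrt3)$.

\section{Discussion}

We consider in turn arbitrary arrangements of kinks, random kinks, and the Si(111) step.

\medskip\noindent{\bf Theorem 1.} {\it Let kinks occupy a fraction $\rho>0$ of the edge
sites, with $V_x=a$ at all other sites. Let $v>0$ be the mean of $V_x-a$ over the kinks,
which need not be identical. For every integer $1\le L\le1/\rho$,
\begin{equation}
\frac1{\langle1/V\rangle}\le K\le a+\left[\frac1{\rho v}
+\sum_{j=1}^{L-1}\frac1{a+\psi\left(4\rho L\sin^2(\pi j/L)\right)}\right]^{-1}.
\label{T1}
\end{equation}
The upper bound is attained when identical kinks occupy every $L$th site. The lower
bound is approached when identical kinks gather into long runs.}
\medskip

The choice $L=1$ gives Eq.~(\ref{avg}), and every $L\ge2$ gives a strictly stronger
bound. At density $1/L$, Eq.~(\ref{T1}) gives the exact infimum and supremum of
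$E_{\rm eff}$ over all arrangements of identical kinks.

{\it Proof.} Put $\theta=\rho L\le1$. On a ring of $L$ sites consider the problem
(\ref{dir}) for the operator $\psi(\theta\Delta)+a+\theta v\delta_0$, with averages taken
around the ring. Call its minimum $K_*$ and its minimizer $U$, and put $J=\rho vU(0)$.
The zero Fourier mode of the Euler equation gives $K_*=a+J$. The other modes give
\[
U(0)=1-J\sum_{j=1}^{L-1}\left[a+\psi\left(4\theta\sin^2(\pi j/L)\right)\right]^{-1}.
\]
So $K_*$ is the right side of Eq.~(\ref{T1}). For equally spaced identical kinks
$\theta=1$ and the ring problem is the original one, which proves the equality statement.

To show $K\le K_*$ in general, we transplant $U$ to the given arrangement. Let $d(x)$ be
the distance from $x$ to the nearest kink, and let $p_j$ be the probability that
$d(0)=j$. Then $p_0=\rho$ and $p_j\le2\rho$. Take one random number $s$ for the whole
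step, uniform on $(0,1]$ and independent of $V$, and define
\[
\zeta_j=p_0+\dots+p_{j-1}+sp_j,\qquad
\varphi_j=\left\lceil\frac{L\zeta_j-1}2\right\rceil,\qquad
\Phi_x=\varphi_{d(x)} .
\]
The field $\Phi$ has three properties.

(i) $\Phi=0$ at every kink, because $0<L\zeta_0\le1$.

(ii) $\zeta_{d(0)}$ is uniform on $(0,1]$. Hence $\Phi_0$ is distributed as the distance
from the origin to a uniformly chosen site of the ring.

(iii) $0\le\zeta_{j+1}-\zeta_j\le2\rho$, so $\varphi_{j+1}-\varphi_j$ is 0 or 1. For fixed
$s$, each increment from $i$ to $i+1$ therefore occurs at no more than one $j$. The event
$\{d(0),d(1)\}=\{j,j+1\}$ requires a kink at $-j$ or at $j+1$, so its probability is at
most $2\rho$.

An even function $F$ on the ring is a function of the distance
$i=0,\dots,\lfloor L/2\rfloor$ from the origin. By (ii), $F(\Phi)$ has the same one-site
distribution as $F$. By (iii), with $\nabla$ the nearest neighbor difference,
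\begin{equation}
\left\langle[\nabla F(\Phi)]^2\right\rangle
\le2\rho\sum_{i<\lfloor L/2\rfloor}[F(i+1)-F(i)]^2
=\theta\left\langle(\nabla F)^2\right\rangle_{\rm ring}.
\label{grad}
\end{equation}

To pass from $\Delta$ to $\Lambda$, we use the identity
\[
\left\langle f\frac{\Delta}{\Delta+t}f\right\rangle
=\min_w\left\langle(f-w)^2+t^{-1}(\nabla w)^2\right\rangle ,
\]
which holds mode by mode. Let $W_t$ be the minimizing $w$ on the ring for $f=U$, with
$\Delta$ replaced by $\theta\Delta$. Both $U$ and $W_t$ are even, by uniqueness. On the
step take $f=U(\Phi)$ and $w=W_t(\Phi)$. Property (ii) and Eq.~(\ref{grad}) give
\[
\left\langle f\frac{\Delta}{\Delta+t}f\right\rangle\le
\left\langle U\frac{\theta\Delta}{\theta\Delta+t}U\right\rangle_{\rm ring}.
\]
Integrating against $\mu$ and adding Eq.~(\ref{grad}) for $F=U$ yields
$\langle f\Lambda f\rangle\le\langle U\psi(\theta\Delta)U\rangle_{\rm ring}$.
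By (i) and (ii), $\langle f\rangle=1$ and
$\langle Vf^2\rangle=a\langle U^2\rangle_{\rm ring}+\rho vU(0)^2$.
Equation (\ref{dir}) now gives $K\le K_*$.

The lower bound follows from $\langle f\rangle^2\le\langle Vf^2\rangle\langle1/V\rangle$.
For its sharpness take $f=V^{-1}/\langle V^{-1}\rangle$. Since $\Lambda\le C\sqrt\lambda$,
we have
$\langle f\Lambda f\rangle\le C\langle f^2\rangle^{1/2}\langle(\nabla f)^2\rangle^{1/2}$.
This tends to zero with the density of boundaries between kinked and straight runs.
$\Box$

\medskip
Thermally excited kinks are better described as independent. The next result allows any
distribution of rates, and so any mixture of type A and type B kinks.

\medskip\noindent{\bf Theorem 2.} {\it Let the $V_x$ be independent and identically
distributed, and let $m\ge a$ solve the CPA equation
\begin{equation}
\left\langle\frac{V-m}{1+(V-m)g(m)}\right\rangle=0 .
\label{cpa}
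\end{equation}
Then $\langle(\Lambda+V)^{-1}_{yz}\rangle\ge G_m(y-z)$ for all $y,z$. In particular
$K\le m$.}
\medskip

The denominator is positive because $mg(m)\le1$. A solution exists between the smallest
and largest values of $V$, by continuity.

{\it Proof.} We replace $m$ by $V_x$ one site at a time. For a finite set $A$, let $G^A$
be the inverse of $\Lambda$ plus the potential that equals $V$ on $A$ and $m$ elsewhere.
We show by induction that $\langle G^A_{yz}\rangle\ge G_m(y-z)$ for all $y,z$. There is
equality for empty $A$.

Take $x\notin A$ and write $G=G^A$, $G'=G^{A\cup\{x\}}$, $w=V_x-m$ and $g=g(m)$. The
rank-one resolvent formula gives
\[
G'_{yz}=G_{yz}-\frac{w\,G_{yx}G_{xz}}{1+wG_{xx}},\qquad
G'_{xz}=\frac{G_{xz}}{1+wG_{xx}} .
\]
The matrix $G$ is independent of $w$, and $w/(1+wg)$ has mean zero by Eq.~(\ref{cpa}).
We may therefore replace $w/(1+wG_{xx})$ under the average by
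\[
\frac{w}{1+wG_{xx}}-\frac{w}{1+wg}=-\frac{w^2(G_{xx}-g)}{(1+wg)(1+wG_{xx})}.
\]
This gives the identity
\begin{equation}
\langle G'_{yz}\rangle-\langle G_{yz}\rangle=
\left\langle\frac{w^2}{1+wg}\,(G_{xx}-g)\,G_{yx}G'_{xz}\right\rangle .
\label{step}
\end{equation}

Harris's inequality\cite{Harris} states that two bounded nonincreasing functions of
independent random variables have nonnegative covariance. For fixed $w$, both
$G_{xx}-g$ and $G_{yx}G'_{xz}$ are nonincreasing functions of the rates in $A$. The first
has nonnegative mean by the induction hypothesis, and the second is nonnegative. Their
product thus has nonnegative mean. Since $w^2/(1+wg)\ge0$, the right side of
Eq.~(\ref{step}) is nonnegative, which completes the induction.

As $A$ increases to ${\bf Z}$, the operators converge strongly and remain bounded below
by $a$. Their inverses converge strongly, and dominated convergence gives the claim.
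Summing over $z$ gives $1/K\ge1/m$. $\Box$

\medskip
The proof uses only the translation invariance and sign structure of $\Lambda$. It
applies equally to a symmetric random walk among independent traps in any dimension.

Now let each site be a kink with probability $\rho$, and let all kinks have the rate
$a+v$. With $\sigma=m-a$, Eq.~(\ref{cpa}) becomes
\begin{equation}
\frac\rho\sigma=\frac1v+\left(1-\frac\sigma v\right)g(a+\sigma),\qquad0<\sigma<v .
\label{bin}
\end{equation}
Let $\eta_x$ be the kink indicator. Equation (\ref{dual}) with $V_1=v\eta$, $V_2=a$ and
$q=\eta/\rho$ bounds $K$ from the other side, so that
\begin{equation}
\frac{\rho}{1/v+(1-\rho)g(a)}\le K-a\le\sigma .
\label{two}
\end{equation}
The left side vanishes as $a\to0$. The next theorem, proved in the Appendix, shows that
the right side remains accurate.

\medskip\noindent{\bf Theorem 3.} {\it There are absolute constants $C$ and $\rho_0>0$
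such that, for all $0<a\le2$, all $v>0$ and all $\rho\le\rho_0$,
\begin{equation}
1-C\,\frac{\ln\ell}{\ell^2}\le\frac{K-a}{\sigma}\le1,\qquad\ell=\ln\frac1\rho .
\label{T3}
\end{equation}}
\medskip

This determines the dilute limit when descent occurs mainly at kinks. Fix $v$ and let
$\rho\to0$ with $a=o(\rho/\ell^2)$. Then
\begin{eqnarray}
\rho/K&=&\frac1v+\beta\left[\ell+\ln\ell+\ln\frac{2\sqrt3}\pi\right]-\frac19+o(1)
\qquad\mbox{(random kinks)},\label{ran}\\
\rho/K&=&\frac1v+\beta\left[\ell+\gamma+\ln\frac{\sqrt3}\pi\right]-\frac19+o(1)
\qquad\mbox{(equal spacing)},\label{per}
\end{eqnarray}
where $\gamma$ is Euler's constant.

To obtain Eq.~(\ref{ran}), note that Eqs.~(\ref{g}) and (\ref{bin}) give
$\sigma\sim\rho/(\beta\ell)$, and then
$\rho/\sigma=1/v+\beta\ln(6\beta\ell/\rho)-\frac19+o(1)$. By Theorem 3, replacing
$\sigma$ by $K$ changes this by $o(1)$.

To obtain Eq.~(\ref{per}), let $c_*$ be the mean over $(0,\pi)$ of the bounded function
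$1/\Lambda-1/(\sqrt3k)$. Dominated convergence gives
$g(m)=\beta\ln(\sqrt3\pi/m)+c_*+o(1)$, so $c_*=\beta\ln(2\sqrt3/\pi)-\frac19$ by
Eq.~(\ref{g}). The sum in Eq.~(\ref{T1}), divided by $L=1/\rho$, is a harmonic sum plus a
Riemann sum. It equals $\beta[\ln(L/2)+\gamma]+c_*+o(1)$.

The rate average keeps only the term $1/v$ in these expansions, so it overestimates $K$
by a factor that diverges as $\rho\to0$. Randomness raises the resistance per kink,
$\rho/K$, by $\beta[\ln(2\ell)-\gamma]+o(1)$, whatever the kink barrier.

Table I applies the results to Si(111). Its entries are evaluations of the formulas above
and involve no simulation. With 10\% type A kinks, no arrangement brings the barrier of
the step below 0.38 eV, although the barrier of the kink itself is 0.15 eV. For such
kinks, equally spaced or random, the correction to the rate average is smaller than the
$\pm0.07$ eV uncertainty of the inputs. It is larger for the faster processes anticipated
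in Ref.~\onlinecite{K2}. For randomly placed barrier-free kinks it is about 0.08 eV or
more.

\begin{table}
\caption{$E_{\rm eff}$ in eV for $\rho=0.1$, $k_BT=0.1$ eV and $E_0=0.61$ eV. Equal
spacing gives the minimum over all arrangements, and long runs give the supremum. The
intervals for random kinks come from Eq.~(\ref{two}). Three decimals are shown only to
compare the columns.}
\begin{tabular}{lcccc}
Kink&Rate average&Equal spacing&Random&Long runs\\ \hline
Type B (0.50 eV)&0.592&0.592&0.592&0.603\\
Type A (0.15 eV)&0.372&0.384&0.397--0.407&0.600\\
No barrier&0.228&0.277&0.308--0.340&0.599\\
Perfect sink ($v\to\infty$)&$-\infty$&0.185&0.239--0.304&0.599\\
\end{tabular}
\end{table}

The bounds stay finite as $v\to\infty$, so they also limit what an unknown multi-atom
process at the kinks could achieve. The 0.05 eV limit of Ref.~\onlinecite{K1} was derived
from the condition that the kinetic coefficients on the two sides of the step differ by
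at most a factor of two. Suppose that attachment from the lower terrace has the
barrier-free coefficient 2, so that this condition reads $K\ge1$. For $E_0\ge0.54$ eV and
the temperatures of those data ($k_BT\le0.1283$ eV) we have $a\le0.03$.

If $\rho\le1/5$, Eq.~(\ref{T1}) with $L=5$ gives
\[
K\le0.03+\left(\frac2{2.872}+\frac2{5.598}\right)^{-1}<0.98
\]
for every $v$ and every arrangement. The condition therefore requires that more than one
edge site in five have an enhanced rate, however fast the process at those sites. For
random kinks, Eq.~(\ref{bin}) implies $\rho\ge(m-a)g(m)$, which increases with $m$. So
$K\ge1$ requires $\rho\ge0.97\,g(1)>0.29$. These conclusions depend on the assumption
about the lower terrace, since slow attachment from below would also reduce the asymmetry.

\section{Conclusion}

We have derived the Schwoebel barrier of a kinked step from the barriers of its sites,
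for a wide terrace and kinks of any strength. Equal spacing gives the smallest barrier
and long runs give the largest. For independent kinks the CPA is a rigorous lower bound
on the barrier and is exact in the dilute limit, where disorder produces a $\ln\ln$
correction. These results hold within the lattice model, which neglects adatom
interactions, kink motion and the sideways offset of the step at a kink. Within it, fast
descent at sparse kinks cannot remove the large barrier of the $[\overline{2}11]$ step.

\appendix
\section*{Proof of Theorem 3}

The upper bound is Theorem 2. Below, $c$ and $C$ denote positive absolute constants,
$\rho$ is small, and $\int$ means $\int_{-\pi}^\pi dk/2\pi$. We write $g=g(m)$,
$\Theta=1/v+g$ and $\overline v=\min(v,1)$.

{\it 1. Estimates for the CPA solution.} Equation (\ref{bin}) gives $\sigma\le\rho v$ and
$\sigma g=(\rho v-\sigma)/(v-\sigma)\le\rho$. Hence
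\begin{equation}
\rho\le\sigma\Theta=\rho+\sigma^2g/v\le\rho(1+\rho).
\label{A1}
\end{equation}
Since $g\ge1/(6+m)$, we get $\sigma\le16\rho$ and $m\le10$. In this range the bounds
$|k|\le\Lambda\le C|k|$ give $c\ln(2+1/m)\le g\le C\ln(2+1/m)$.

By Eq.~(\ref{A1}), either $\sigma\ge\rho v/2$ or $\sigma g\ge\rho/2$. In the second case
$\sigma\ln(2+1/\sigma)\ge c\rho$, so $\sigma\ge c\rho/\ell$. Thus
\begin{equation}
c\rho\overline v/\ell\le\sigma\le C\rho\overline v,\qquad
\frac{\sigma}{mg^2}\le\frac C{\ell^2}.
\label{A2}
\end{equation}
For the last inequality, use $g\ge c\ell$ and $\sigma\le m$ if $m\le\sqrt\rho$.
Otherwise use $g\ge c$ and $\sigma/m\le16\sqrt\rho$.

From $\Lambda\ge|k|$ and the Parseval and Hausdorff-Young inequalities,
\begin{equation}
B\equiv\sum_xG_m(x)^2=\int(\Lambda+m)^{-2}\le\frac1m,\qquad
\sum_xG_m(x)^3\le\left[\int(\Lambda+m)^{-3/2}\right]^2\le\frac1m .
\label{A3}
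\end{equation}

{\it 2. A crude bound.} Let $F_x$ be the number of sites strictly between $x$ and the
first kink to its right, and put $q_x=\eta_x(F_x+1)$. Then $q_x-1=F_x-F_{x-1}$,
$\langle q^2\rangle\le2/\rho$ and $\langle F^2\rangle\le2/\rho^2$. Apply Eq.~(\ref{dual})
with $V_1=v\eta$ and $V_2=a$. Since $\Gamma\le1/\lambda$, the covariance term is at most
$\langle F^2\rangle$. Hence
\begin{equation}
K-a\ge\rho^2\overline v/4 .
\label{A4}
\end{equation}

{\it 3. Two families of kinks.} Put $\delta=\ell^{-2}$ and $p=(1-\delta)\rho$. Let
$\eta'$ and $\eta''$ be independent Bernoulli fields of densities $p$ and $\delta\rho$.
They can be coupled to $\eta$ so that $\eta\ge\max(\eta',\eta'')$. Equation (\ref{dual})
then applies with
\[
V_1=v_1\eta',\qquad v_1=(1-\delta)v,\qquad V_2=a+\delta v\eta'' ,
\]
and $K_2\le K\le m$. The second family serves to absorb long-wavelength fluctuations of
the trial current.

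Let $D(k)$ be the positive part of $\Gamma-1/(\Lambda+m)$. By Eq.~(\ref{dual}),
$D\le\min(1/K_2,\,1/|k|,\,m/k^2)$. Therefore
\begin{equation}
{\cal D}\equiv\int D\le2+\ln\frac m{K_2}\le2+\ln_+\frac\sigma{K_2-a},
\label{A5}
\end{equation}
where $\ln_+=\max(\ln,0)$.

{\it 4. The trial current.} Put $\xi=\eta'-p$ and $\alpha=1-\sigma g\ge1-\rho$. Let
$h(x)=(\sigma/p)G_m(x)$ for $x\ne0$, and $h(0)=0$. With $*$ denoting convolution, take
\[
q_x=\frac{\eta'_x}{\alpha p}\left[\alpha-(h*\xi)_x\right].
\]
This field has mean one, and
\[
\alpha^2\left\langle\frac{q^2}{V_1}\right\rangle\le\frac{1+\sigma^2B/p}{pv_1},\qquad
\alpha(q_x-1)=\left[\frac\alpha p\xi_x-(h*\xi)_x\right]-\frac{\xi_x}p(h*\xi)_x .
\]
The linear and quadratic parts of the last expression are uncorrelated, because $h(0)=0$.

The linear part has Fourier multiplier $(\Lambda+a)/[p(\Lambda+m)]$, and $\xi$ has
variance at most $p$. Using $\Gamma\le1/(\Lambda+a)$, its contribution to $\alpha^2Z$ is
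at most
\[
\frac1p\int\frac{\Lambda+a}{(\Lambda+m)^2}=\frac{g-\sigma B}p .
\]

The quadratic part has covariance $(1-p)^2[\delta_{x0}\sum_yh(y)^2+h(x)^2]$. Since
$\overline G\ge0$, its contribution is at most
\[
\frac{\sigma^2}{p^2}\left[B\,\overline G(0)+\sum_xG_m(x)^2\,\overline G(x)\right]
\le\frac{\sigma^2}{p^2}\left[B(g+2{\cal D})+\sum_xG_m(x)^3\right].
\]
Here we used $\Gamma\le1/(\Lambda+m)+D$ and the fact that the Fourier transform of
$G_m(x)^2$ lies between 0 and $B$.

Adding the three contributions and using Eq.~(\ref{A3}),
\[
\alpha^2pZ\le\frac\Theta{1-\delta}
+\sigma B\left[\frac{\sigma\Theta}{(1-\delta)p}-1\right]
+\frac{\sigma^2}{pm}(1+2{\cal D}).
\]
The middle term is at most $C\delta$, by Eq.~(\ref{A1}) together with $\sigma B\le1$ and
$\rho\le\delta$. Multiply by $\sigma/(\alpha^2p)$ and use $\sigma/\rho\le1/g\le C$.
Equations (\ref{A1}), (\ref{A2}) and (\ref{A5}) then give
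\begin{equation}
\frac\sigma{K-a}\le1+\frac C{\ell^2}\left[1+\ln_+\frac\sigma{K_2-a}\right].
\label{A6}
\end{equation}

{\it 5. Iteration.} Applied to the second family, Eq.~(\ref{A4}) gives
$K_2-a\ge\delta^3\rho^2\overline v/4$. By Eq.~(\ref{A2}), the logarithm in
Eq.~(\ref{A6}) is then at most $C\ell$. Hence $K-a\ge\sigma/2$ for all sufficiently small
$\rho$, uniformly in $a$ and $v$.

Now apply this improved bound to the second family, whose parameters are $\delta\rho$ and
$\delta v$. With the lower bound in Eq.~(\ref{A2}) it gives
$K_2-a\ge c\delta^2\rho\overline v/\ell$. Thus $\sigma/(K_2-a)\le C\ell^5$, and
Eq.~(\ref{A6}) gives Eq.~(\ref{T3}). $\Box$

\end{document}
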